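\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz-cd}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\At}{\widetilde{A}}
\newcommand{\ev}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of the relative vanishing theorem]{A short proof of the relative vanishing theorem for amenable covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Capovilla's version of Gromov's Vanishing Theorem for pairs. The argument consists in choosing invariant primitives along the nerve of the cover. The only theorem on bounded cohomology that it uses is the vanishing for spaces with amenable fundamental group.
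\end{abstract}
\maketitle

\section{Introduction}

Let $\U$ be an amenable open cover of a space $X$. By Gromov's Vanishing Theorem \cite{Gro82}, every bounded class of $X$ whose degree is at least the multiplicity of $\U$ becomes trivial in ordinary cohomology. This has been proved by means of multicomplexes \cite{Gro82, FM23}, sheaves and double complexes \cite{Iva87, Iva17, Iva20}, classifying spaces for families \cite{LS20} and homotopy colimits \cite{Rap21}; see also the recent work \cite{CCM26} on boundedly acyclic covers and colorings. Versions for pairs are due to Li, L\"oh and Moraschini \cite{LLM22}, to Raptis \cite{Rap21}, and to Capovilla \cite{Cap24}, who weakened the $\pi_1$-injectivity hypothesis of \cite{LLM22} to the amenability of a kernel. The purpose of this note is to give a short proof of both theorems of \cite{Cap24}.

Coefficients are real throughout, and the empty set counts as path-connected. By a \emph{triangulable pair} we mean the realization of a simplicial complex and a subcomplex. The remaining terminology is recalled in Section~\ref{sec: prelim}.

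\begin{introthm}[{\cite[Theorem 1]{Cap24}}]
\label{thm: main}
Consider a triangulable pair $(X,A)$ such that $\pi_1(A,x)\to\pi_1(X,x)$ has amenable kernel for all $x\in A$, and an amenable open cover $\U$ of $X$. Suppose that each $U\in\U$ is path-connected and satisfies:
\begin{enumerate}
\item[$(\mathrm{RC1})$] $U\cap A$ is path-connected;
\item[$(\mathrm{RC2})$] $\pi_1(U\cap A,x)$ and $\pi_1(U,x)$ have the same image in $\pi_1(X,x)$, for all $x\in U\cap A$.
\end{enumerate}
If $n\geq\mult(\U)$, then $\comp^n\colon H^n_b(X,A)\to H^n(X,A)$ is the zero map.
\end{introthm}

The second result is \cite[Theorem 2]{Cap24}, without the assumption made there that $\U$ be locally finite.

\begin{introthm}
\label{thm: nerve}
Let $(X,A)$ and $\U$ be as in Theorem~\ref{thm: main}.
\begin{enumerate}
\item[$(1)$] If $\U$ is weakly convex on $A$ and $n\geq\mult_A(\U)$, then $\comp^n=0$.
\item[$(2)$] If $\U$ is convex and $\nu$ is a nerve map, then in each degree $n$ the comparison map factors linearly through $H^n(\nu)$:
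\[
\begin{tikzcd}
H^n_b(X,A) \arrow[r, "\comp^n"] \arrow[d, dashed, "\Theta^n"'] & H^n(X,A)\\
H^n(N(\U),N(\U_A)) \arrow[r, "\cong"] & H^n(|N(\U)|,|N(\U_A)|). \arrow[u, "H^n(\nu)"']
\end{tikzcd}
\]
\end{enumerate}
\end{introthm}

The idea is the following. Lift $\U$ and a bounded cocycle to the universal covering. By (RC1) and (RC2), each lifted set meets at most one component of the preimage of $A$. So, for each lifted set, the cocycle has a bounded primitive that is invariant under the stabilizer of the set and vanishes on that component. The differences of these primitives have primitives of the same kind, and so on, until the nerve runs out of simplices. An explicit formula then assembles them into an ordinary relative primitive.

\begin{rem}
\label{rem: comparison}
The proof in \cite{Cap24} passes through singular, minimal and aspherical multicomplexes, mapping cones, the relative mapping theorem of \cite{Cap23}, and an analysis of the orbits of Gromov's group $\Pi(X,X)$. The proof in \cite{LLM22}, for the $\pi_1$-injective case, uses classifying spaces of group pairs for families of subgroups. Both compute $H^\bullet_b(X,A)$ from another model. We need no such model, because the final primitive is allowed to be unbounded. We use only the classical absolute statement in Theorem~\ref{thm: gromov}, which involves neither covers nor pairs. The same proof also handles CW-pairs and boundedly acyclic covers (Remark~\ref{rem: extensions}).
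\end{rem}

\begin{rem}
\label{rem: credits}
Several ingredients have earlier sources. Taking successive primitives along a nerve is Weil's zig-zag \cite{Wei52}, and formula~\eqref{eq: evaluation} is an Alexander--Whitney form of the collating formula of \cite[\S 9]{BT82}. Ivanov introduced the double complex of a cover into bounded cohomology \cite{Iva87, Iva20}, and his proof of the absolute theorem is the closest to ours. The spaces $\Xt/\Gamma_\tau$ below play the role of the Moore--Postnikov factorizations in \cite{Rap21}. The nerve of the lifted cover is used in \cite{LS20, LLM22}. The labelling of vertices, and the path argument in Lemma~\ref{lem: sheets}, are as in \cite{FM23, Cap24}. What we add is the choice of relative coefficients: bounded cochains on the whole universal covering that vanish on one whole component of the preimage of $A$.
\end{rem}

\section{Preliminaries}
\label{sec: prelim}

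\subsection{Open covers}
Let $(X,A)$ be a CW-pair and $\U$ an open cover of $X$ by non-empty sets. The cover is \emph{amenable} if $\pi_1(U,x)\to\pi_1(X,x)$ has amenable image whenever $x\in U\in\U$. The simplices of the \emph{nerve} $N(\U)$ are the non-empty finite subsets of $\U$ with non-empty intersection. Those whose intersection meets $A$ form the subcomplex $N(\U_A)$. We write $\mult(\U)$ for the supremum of the numbers of vertices of the simplices of $N(\U)$, and $\mult_A(\U)$ for the same supremum over the simplices not in $N(\U_A)$.

Following \cite{LLM22}, we call $\U$ \emph{convex} if all finite intersections of its members are path-connected. We call it \emph{weakly convex on $A$} if, whenever such an intersection meets $A$, all its path components do.

A \emph{nerve map} is a continuous map $\nu\colon X\to|N(\U)|$ sending each $x$ into a simplex all of whose vertices contain $x$. The maps given by partitions of unity subordinate to $\U$ are examples. A nerve map sends $A$ into $|N(\U_A)|$, and any two nerve maps are homotopic as maps of pairs, along straight lines.

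\subsection{Relative bounded cohomology of pairs}
For a pair $(Y,Z)$, let $C^\bullet_b(Y,Z)$ be the complex of bounded real functions on singular simplices of $Y$ that vanish on the simplices contained in $Z$. Its cohomology is $H^\bullet_b(Y,Z)$, and $\comp^\bullet$ is induced by forgetting boundedness. We use the following result of Gromov \cite[Section 3.1]{Gro82}; see \cite{Iva87} for countable complexes and \cite{Iva17, FM23} for the general case.

\begin{thm}
\label{thm: gromov}
If $Y$ is a connected CW-complex with amenable fundamental group, then $H^q_b(Y)=0$ for all $q\geq1$.
\end{thm}

\begin{cor}
\label{cor: pair}
Let $(Y,Z)$ be a CW-pair. Suppose that $Y$ is connected with amenable fundamental group, and that $Z$ is either empty or also connected with amenable fundamental group. Then $H^q_b(Y,Z)=0$ for all $q\geq1$.
\end{cor}

\begin{proof}
Bounded cochains on $Z$ extend by zero to $Y$, so there is an exact sequence
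\[
H^{q-1}_b(Y)\to H^{q-1}_b(Z)\to H^q_b(Y,Z)\to H^q_b(Y)=0 .
\]
The first map is onto: $H^{q-1}_b(Z)$ consists of constants if $q=1$, and is zero if $q>1$.
\end{proof}

\section{From bounded cochains to simplicial cochains}
\label{sec: construction}

From now on $(X,A)=(|T|,|S|)$ and $\U$ are as in Theorem~\ref{thm: main}. Both theorems assert that each class in the image of $\comp^n$ is zero, or lies in the image of $H^n(\nu)$. Each member of $\U$ lies in one component of $X$, and ordinary cohomology turns disjoint unions into products. We may therefore assume that $X$ is connected. Let $p\colon\Xt\to X$ be the universal covering, let $\Gamma$ be its deck group, and put $\At=p^{-1}(A)$.

\subsection{Sheets}
A \emph{sheet} over $U\in\U$ is a component $W$ of $p^{-1}(U)$; it satisfies $p(W)=U$. Fix a total order on $\U$. A \emph{$k$-string} is a tuple $\tau=(W_0,\dots,W_k)$ of sheets such that
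\[
W_\tau:=W_0\cap\dots\cap W_k\neq\emptyset
\qquad\text{and}\qquad
p(W_0)\leq\dots\leq p(W_k).
\]
It is \emph{degenerate} if two consecutive entries are equal. Distinct sheets over the same set are disjoint, so for a non-degenerate string the sets $p(W_i)$ are distinct and span a $k$-simplex of $N(\U)$.

Let $\Gamma_\tau\leq\Gamma$ be the stabilizer of $\tau$, and let $B_\tau$ be the union of the components of $\At$ that meet $W_\tau$. Then $B_{g\tau}=gB_\tau$ for $g\in\Gamma$. Moreover $B_\tau\subseteq B_{\partial_i\tau}$, where $\partial_i$ deletes the entry $W_i$.

\begin{lemma}
\label{lem: sheets}
For every string $\tau$, the group $\Gamma_\tau$ is amenable and $B_\tau$ has at most one component.
\end{lemma}

\begin{proof}
Put $U=p(W_0)$. The group $\Gamma_\tau$ lies in the stabilizer of $W_0$. This stabilizer is isomorphic to the image of $\pi_1(U)$ in $\pi_1(X)$, so it is amenable.

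Let $x,y\in W_0\cap\At$, and let $\gamma$ be the projection of a path from $x$ to $y$ in $W_0$. By (RC1), some path $\varepsilon$ in $U\cap A$ goes from $p(x)$ to $p(y)$. By (RC2), the loop $\gamma*\bar\varepsilon$ is homotopic in $X$ to a loop $\lambda$ in $A$. Hence the lift of $\lambda*\varepsilon$ starting at $x$ ends at $y$, and it runs in $\At$.
\end{proof}

\subsection{Invariant primitives}
For $k,q\geq0$, let $D^{k,q}$ be the space of families $u=(u_\tau)$, indexed by the $k$-strings, such that
\[
u_\tau\in C^q_b(\Xt,B_\tau),\qquad
u_{g\tau}=g\cdot u_\tau\ \ (g\in\Gamma),\qquad
u_\tau=0\ \text{ if $\tau$ is degenerate}.
\]
We do not ask for a bound that is uniform in $\tau$. Define $\delta\colon D^{k,q}\to D^{k,q+1}$ and $d\colon D^{k,q}\to D^{k+1,q}$ by
\[
(\delta u)_\tau=\delta(u_\tau),\qquad
(du)_\tau=\sum_{i=0}^{k+1}(-1)^i\,u_{\partial_i\tau}.
\]
The cochain $(du)_\tau$ vanishes on $B_\tau$ because $B_\tau\subseteq B_{\partial_i\tau}$. It is zero if $W_j=W_{j+1}$, since then the terms $i=j,j+1$ cancel and the other faces are degenerate. As usual, $dd=0$ and $d\delta=\delta d$.

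\begin{lemma}
\label{lem: primitives}
Let $q\geq1$. Every $z\in D^{k,q}$ with $\delta z=0$ equals $\delta u$ for some $u\in D^{k,q-1}$.
\end{lemma}

\begin{proof}
Let $\tau$ be a non-degenerate $k$-string. The $\Gamma_\tau$-invariant cochains in $C^\bullet_b(\Xt,B_\tau)$ form the complex $C^\bullet_b(\Xt/\Gamma_\tau,B_\tau/\Gamma_\tau)$. We apply Lemma~\ref{lem: sheets} to this pair of quotients. The fundamental group of $\Xt/\Gamma_\tau$ is $\Gamma_\tau$, which is amenable. If $B_\tau\neq\emptyset$, then $B_\tau$ is a component of $\At$. Its fundamental group is thus isomorphic to the kernel of $\pi_1(A,x)\to\pi_1(X,x)$ for some $x\in A$, so it is amenable. The group $\pi_1(B_\tau/\Gamma_\tau)$ is an extension of $\Gamma_\tau$ by $\pi_1(B_\tau)$, hence amenable too.

By Corollary~\ref{cor: pair}, the cocycle $z_\tau$ has a $\Gamma_\tau$-invariant primitive $u_\tau\in C^{q-1}_b(\Xt,B_\tau)$. Choose one for a single $\tau$ in each $\Gamma$-orbit of non-degenerate strings. Then set $u_{g\tau}=g\cdot u_\tau$, and let $u$ be zero on degenerate strings.
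\end{proof}

\subsection{Evaluation on a triangulation}
After a subdivision of $T$, the closed star of each vertex $v$ lies in some $U(v)\in\U$ \cite[Theorem 16.4]{Mun84}. Order the vertices of $T$ so that $v\mapsto U(v)$ is non-decreasing. The simplices of $T$, and their lifts, then become singular simplices. Restriction to the simplices of $T$ identifies $H^\bullet(X,A)$ with the cohomology of the simplicial cochain complex $C^\bullet(T,S)$.

Let $[v_0,\dots,v_m]$ be a simplex of $T$, with increasing vertices, and choose a lift $[w_0,\dots,w_m]$. Let $W_i$ be the sheet over $U(v_i)$ that contains $w_i$. Each $W_i$ contains the whole lifted simplex. For $u\in D^{k,q}$ and $m=k+q$ we may therefore set
\begin{equation}
\label{eq: evaluation}
\ev{u}[v_0,\dots,v_m]=u_{(W_0,\dots,W_k)}[w_k,\dots,w_m].
\end{equation}
By equivariance, this number does not depend on the lift. If the simplex belongs to $S$, then its lift lies in $B_{(W_0,\dots,W_k)}$ and the number is zero. Thus $\ev{u}\in C^{k+q}(T,S)$.

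\begin{lemma}
\label{lem: leibniz}
For $u\in D^{k,q}$ we have $\delta\ev{u}=\ev{du}+(-1)^k\ev{\delta u}$.
\end{lemma}

\begin{proof}
Put $m=k+q+1$. The value of $\delta\ev{u}$ on $[v_0,\dots,v_m]$ is
\begin{multline*}
\sum_{i=0}^{k}(-1)^i\,u_{(W_0,\dots,\widehat{W}_i,\dots,W_{k+1})}[w_{k+1},\dots,w_m]\\
+\sum_{i=k+1}^{m}(-1)^i\,u_{(W_0,\dots,W_k)}[w_k,\dots,\widehat{w}_i,\dots,w_m].
\end{multline*}
Extend the first sum to $i=k+1$ and the second to $i=k$. The two new terms cancel each other, and the extended sums are the values of $\ev{du}$ and $(-1)^k\ev{\delta u}$.
\end{proof}

\section{Proof of Theorem \ref{thm: main}}
\label{sec: proof main}

\begin{prop}
\label{prop: descent}
For every cocycle $c\in C^n_b(X,A)$ there is $z\in D^{n,0}$ such that $\delta z=0$, $dz=0$, and $\ev{z}$ represents $\comp^n[c]$.
\end{prop}

\begin{proof}
For $k=0,\dots,n$ we construct $z^k\in D^{k,n-k}$ such that $\delta z^k=0$, $dz^k=0$, and $\ev{z^k}$ represents $\comp^n[c]$. To start, let $z^0_\tau=p^*c$ for all $0$-strings $\tau$, so that $\ev{z^0}$ is the restriction of $c$ to $T$.

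Given $z^k$ with $k<n$, use Lemma~\ref{lem: primitives} to write $z^k=\delta u$, and put $z^{k+1}=(-1)^{k+1}du$. Then $dz^{k+1}=0$ and $\delta z^{k+1}=\pm\, dz^k=0$. By Lemma~\ref{lem: leibniz},
\[
\ev{z^k}-\ev{z^{k+1}}=(-1)^k\,\delta\ev{u}
\]
is a coboundary in $C^\bullet(T,S)$. Finally, take $z=z^n$.
\end{proof}

If $n\geq\mult(\U)$, then $N(\U)$ has no $n$-simplex, so every $n$-string is degenerate and $D^{n,0}=0$. Proposition~\ref{prop: descent} gives $\comp^n=0$, which proves Theorem~\ref{thm: main}. \qed

\section{Proof of Theorem \ref{thm: nerve}}
\label{sec: proof nerve}

Let $c$ and $z$ be as in Proposition~\ref{prop: descent}. Each $z_\tau$ is a $0$-cocycle on the connected space $\Xt$, that is, a constant. This constant depends only on the $\Gamma$-orbit of $\tau$, and it is zero if $W_\tau$ meets $\At$.

Let $\sigma=(U_0<\dots<U_k)$ be a simplex of $N(\U)$, and put $U_\sigma=U_0\cap\dots\cap U_k$. Each point $x\in p^{-1}(U_\sigma)$ determines a string $\tau(x)$, made of the sheets over $U_0,\dots,U_k$ that contain $x$. Every string over $\sigma$ arises in this way. Moreover $\tau(gx)=g\tau(x)$, and $\tau(x)$ stays constant as $x$ moves along the lift of a path in $U_\sigma$.

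\subsection{Proof of (1)}
Let $n\geq\mult_A(\U)$, and let $\tau=\tau(x)$ be a non-degenerate $n$-string, lying over $\sigma$. Since $\sigma$ has more than $\mult_A(\U)$ vertices, $U_\sigma$ meets $A$. By weak convexity, a path in $U_\sigma$ joins $p(x)$ to $A$. Its lift starting at $x$ stays in $W_\tau$ and ends in $\At$, so $z_\tau=0$. Hence $z=0$ and $\comp^n[c]=0$. \qed

\subsection{Proof of (2)}
Now each $U_\sigma$ is path-connected, so the strings over $\sigma$ form a single $\Gamma$-orbit. We can thus define an $n$-cochain $f$ on $N(\U)$ by $f(\sigma)=z_\tau$, where $\tau$ is any string over $\sigma$. It is a cocycle because $dz=0$. It vanishes on $N(\U_A)$: if $U_\sigma$ meets $A$, we may take $\tau=\tau(x)$ with $x\in\At$.

The assignment $v\mapsto U(v)$ is an order-preserving simplicial map $\mu\colon(T,S)\to(N(\U),N(\U_A))$, and $|\mu|$ is a nerve map. Formula~\eqref{eq: evaluation} says that $\ev{z}=\mu^*f$. As $|\mu|$ and $\nu$ are homotopic maps of pairs, we get $\comp^n[c]=H^n(\nu)[f]$. So the image of $\comp^n$ is contained in that of $H^n(\nu)$. To define $\Theta^n$, choose a preimage of $\comp^n(\alpha)$ for each $\alpha$ in a basis of $H^n_b(X,A)$. \qed

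\begin{rem}
\label{rem: extensions}
Two of the hypotheses can be relaxed, which addresses the limitations noted in \cite[Remark 1.2]{Cap24}.

First, the amenability of $\U$ served only to make the spaces $\Xt/\Gamma_\tau$ and $B_\tau/\Gamma_\tau$ boundedly acyclic in Lemma~\ref{lem: primitives}. Gromov's Mapping Theorem \cite{Gro82, Iva17, FM23} gives $H^\bullet_b(Y)\cong H^\bullet_b(\pi_1(Y)/K)$ for every connected complex $Y$ and amenable normal subgroup $K$ of $\pi_1(Y)$. So both spaces, when non-empty, have the bounded cohomology of the group $\Gamma_\tau$. Theorems~\ref{thm: main} and~\ref{thm: nerve} therefore hold whenever all the groups $\Gamma_\tau$ are boundedly acyclic. These groups are finite intersections of conjugates of the images of the groups $\pi_1(U)$. Unlike in \cite{LLM22}, no uniformity is required.

Second, $(X,A)$ may be any CW-pair. Choose a homotopy equivalence of pairs $h\colon(|T|,|S|)\to(X,A)$, and subdivide $T$ so that $h$ sends each closed star into a member of $\U$. In~\eqref{eq: evaluation}, lift the singular simplex $h\circ[v_0,\dots,v_m]$. In the proof of (2), compare $|\mu|$ with $\nu\circ h$ along straight lines. Nothing else changes.
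\end{rem}

\begin{thebibliography}{CCM26}

\bibitem[BT82]{BT82}
R.~Bott and L.~W. Tu, \emph{Differential forms in algebraic topology}, Graduate Texts in Mathematics 82, Springer, 1982.

\bibitem[Cap23]{Cap23}
P.~Capovilla, \emph{On the (super)additivity of simplicial volume}, arXiv:2306.13342.

\bibitem[Cap24]{Cap24}
P.~Capovilla, \emph{Amenable covers and relative bounded cohomology}, arXiv:2407.01140.

\bibitem[CCM26]{CCM26}
P.~Capovilla, A.~Casali and M.~Moraschini, \emph{The flipping principle for boundedly acyclic covers and colorings}, arXiv:2610.35222.

\bibitem[FM23]{FM23}
R.~Frigerio and M.~Moraschini, \emph{Gromov's theory of multicomplexes with applications to bounded cohomology and simplicial volume}, Mem. Amer. Math. Soc. \textbf{283} (2023), no.~1402.

\bibitem[Gro82]{Gro82}
M.~Gromov, \emph{Volume and bounded cohomology}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{56} (1982), 5--99.

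\bibitem[Iva87]{Iva87}
N.~V. Ivanov, \emph{Foundations of the theory of bounded cohomology}, J. Soviet Math. \textbf{37} (1987), 1090--1115.

\bibitem[Iva17]{Iva17}
N.~V. Ivanov, \emph{Notes on the bounded cohomology theory}, arXiv:1708.05150.

\bibitem[Iva20]{Iva20}
N.~V. Ivanov, \emph{Leray theorems in bounded cohomology theory}, arXiv:2012.08038.

\bibitem[LLM22]{LLM22}
K.~Li, C.~L\"oh and M.~Moraschini, \emph{Bounded acyclicity and relative simplicial volume}, arXiv:2202.05606.

\bibitem[LS20]{LS20}
C.~L\"oh and R.~Sauer, \emph{Bounded cohomology of amenable covers via classifying spaces}, Enseign. Math. \textbf{66} (2020), 151--172.

\bibitem[Mun84]{Mun84}
J.~R. Munkres, \emph{Elements of algebraic topology}, Addison-Wesley, 1984.

\bibitem[Rap21]{Rap21}
G.~Raptis, \emph{Bounded cohomology and homotopy colimits}, arXiv:2103.15614.

\bibitem[Wei52]{Wei52}
A.~Weil, \emph{Sur les th\'eor\`emes de de Rham}, Comment. Math. Helv. \textbf{26} (1952), 119--145.

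\end{thebibliography}

\end{document}
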